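\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\em Proof.}\ }{\hfill$\square$\medskip}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Limits of multi-parametric algebras]%
{Limits of the multi-parametric algebraic structures
of nonextensive statistical mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limits of the multi-parametric logarithms, sums and products
of Cardoso, Borges, Lob\~ao and Pinho when the number of parameters is unbounded.
A continuous, strictly increasing function is a limit of these logarithms
exactly when the ordinary logarithm of its inverse extends to a normalized
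injective holomorphic function on a slit plane.
In the continuum limit the list of parameters becomes a path that drives
the chordal Loewner equation. For Lipschitz paths, $n$ parameters give an error
of order $1/n$, and this order cannot be improved.
In the whole enlarged family, a product distributes over a sum on an open set
only if both are the ordinary operations.
Independent centred random parameters lead to the Schramm--Loewner evolution
SLE$_6$, whatever their common law of finite nonzero variance.
\newline

\noindent
{\bf Keywords:} Nonextensive statistical mechanics, deformed algebraic structures,
univalent functions, Loewner equation
\end{abstract}

\section{Introduction}

Nonextensive statistical mechanics \cite{tsallis88} rests on a deformed logarithm
and its inverse \cite{tsallis94},
\begin{equation}
 \ln_q x=\frac{x^{1-q}-1}{1-q},\qquad
 \exp_q u=[1+(1-q)u]^{\frac{1}{1-q}} .
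\end{equation}
Nivanen, Le M\'ehaut\'e and Wang \cite{nivanen} and Borges \cite{borges}
attached a sum and a product to these functions, and Schw\"ammle and Tsallis
\cite{st} added a second parameter to the logarithm.
Cardoso, Borges, Lob\~ao and Pinho \cite{cardoso} then allowed any finite string
$\qq=(q_1,\dots,q_n)$ of real parameters. Their logarithm is defined by
\begin{equation}
 \label{multilog}
 \ln_{q_1,\dots,q_n}x=\ln_{q_n}\exp\left(\ln_{q_1,\dots,q_{n-1}}x\right),
\end{equation}
its inverse is written $\exp_\qq$, and their operations, which follow a recipe of
Kaniadakis \cite{kaniadakis}, are
\begin{equation}
 \label{multiops}
 x\oplus_\qq y=\ln_\qq(\exp_\qq x\,\exp_\qq y),\qquad
 x\otimes_\qq y=\exp_\qq(\ln_\qq x+\ln_\qq y).
\end{equation}
For two parameters they state that each of these operations fails the distributive
law with its ordinary counterpart.

Many other deformations have been proposed. Corcino and Corcino \cite{corcino}
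studied a three-parameter extension of the logarithm of Ref.~\cite{st}.
Borges and Roditi \cite{roditi} and Kaniadakis, Lissia and Scarfone \cite{kls}
used differences of two powers. Tempesta \cite{tempesta} attached logarithms to
formal group laws, an approach that led to the rational law of Curado, Tempesta and
Tsallis \cite{ctt} and to the chain link functions of Cichocki and Tempesta
\cite{cichocki}. To our knowledge it has not been determined which deformations can
be reached by adding more and more parameters in Eq.~(\ref{multilog}).

Distributivity has been recovered by changing the recipe for one of the operations
\cite{nivanen,lobao,kalogeropoulos,dacosta}. Beloshapka \cite{beloshapka} recently
classified the two-sided distributive pairs that are globally meromorphic or have a
common idempotent. The operations (\ref{multiops}) are in general of neither kind.

Our tools come from another subject. The link between composition semigroups of
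matrix monotone functions and univalent maps of a half-plane goes back to Loewner
\cite{loewner}. Bauer \cite{bauer05} and Franz, Hasebe and Schlei{\ss}inger
\cite{fhs} embedded univalent reciprocal Cauchy transforms in Loewner chains, and the
latter authors wrote them as limits of compositions of maps close to the identity.
There the factors are chosen to suit the target. Here every factor must belong to
one fixed one-parameter family, which contains no translation or dilation other than the identity.
Bauer \cite{bauer03} also obtained the Schramm--Loewner evolution \cite{schramm}
from random compositions of slit maps, and we adapt his use of Donsker's theorem.

In the present work we replace the finite strings of Ref.~\cite{cardoso} by a
functional parameter, called a generator. We prove that generators describe
exactly the limits of the finite construction (Theorem~\ref{closure}), and that
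non-distributivity holds for all of them (Theorem~\ref{nondist}).
The criterion can be checked in practice. For instance, the relativistic addition of
velocities is a limit of multi-parametric sums, while the Kaniadakis logarithm is
not a limit of multi-parametric logarithms.

Sec.~\ref{sec:gen} defines generators and their algebras, and Sec.~\ref{sec:cont}
treats the continuum limit. The classification is in Sec.~\ref{sec:closure},
distributivity in Sec.~\ref{sec:dist} and random parameters in Sec.~\ref{sec:random}.
Sec.~\ref{sec:concl} lists what remains open. Explicit examples and one longer
expansion are left to the Appendix.

\section{Generators and Their Algebras}
\label{sec:gen}

Put $a_j=1-q_j$ and
\begin{equation}
 T_a(t)=\frac{e^{at}-1}{a},\qquad \ell_a(u)=\frac{\ln(1+au)}{a},
\end{equation}
with $T_0$ and $\ell_0$ equal to the identity. Eq.~(\ref{multilog}) becomes
\begin{equation}
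 \ln_\qq x=G_\qq(\ln x),\qquad G_\qq=T_{a_n}\circ\dots\circ T_{a_1}.
\end{equation}
The entire function $G_\qq$ maps $\RR$ increasingly onto an open interval
$I_\qq\ni0$, and its inverse there is
\begin{equation}
 f_\qq=\ln\exp_\qq=\ell_{a_1}\circ\dots\circ\ell_{a_n}.
\end{equation}
We use $\exp_\qq$ only on $I_\qq$, so no cut-off convention is needed.

Let $\HH$ be the upper half-plane. For an open interval $I\ni0$ let
$\Omega_I=(\CC\setminus\RR)\cup I$. A {\em generator on $I$} is an injective
holomorphic function $f$ on $\Omega_I$ that is real on $I$ and satisfies
\begin{equation}
 f(0)=0,\qquad f'(0)=1.
\end{equation}
Since $f(\bar u)=\overline{f(u)}$, injectivity forbids real values at non-real
points. Hence $f(\HH)\subset\HH$. The only generator on $\RR$ is the identity,
because an injective entire function is affine.
With the principal logarithm, each $\ell_a$ maps $\HH$ injectively into $\HH$.
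Therefore {\em $f_\qq$ is a generator on $I_\qq$}.

Given a generator $f$ with inverse $G$, define
\begin{equation}
 \ln_f x=G(\ln x)\quad(\ln x\in f(I)),\qquad \exp_f u=e^{f(u)}\quad(u\in I),
\end{equation}
and, wherever the arguments lie in these real domains,
\begin{equation}
 \label{ops}
 \begin{array}{l}
 x\oplus_f y=G(f(x)+f(y)),\qquad c\odot_f x=G(cf(x)),\\ \noalign{\smallskip}
 x\otimes_f y=\exp_f(\ln_f x+\ln_f y).
 \end{array}
\end{equation}
For $f=f_\qq$ these are the sum, dot product and product of Ref.~\cite{cardoso}.
The sum and the product are conjugate to ordinary addition. So, where defined, they
are commutative and associative and have inverses, with neutral elements $0$ and $1$.
The identity that motivated Ref.~\cite{st} also survives: if $f=f_1\circ f_2$, then
\begin{equation}
 \ln_f(x\otimes_{f_1}y)=\ln_f x\oplus_{f_2}\ln_f y,
\end{equation}
since both sides equal $f_2^{-1}(\ln_{f_1}x+\ln_{f_1}y)$.
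Either operation determines the generator, through
\begin{equation}
 \label{recover}
 \partial_y(x\oplus_f y)|_{y=0}=\frac{1}{f'(x)},\qquad
 \partial_y(x\otimes_f y)|_{y=1}=\frac{x}{G'(\ln x)} .
\end{equation}

The finite family has no redundant parameters.

\begin{proposition}
Two strings with no entry equal to $1$ define the same logarithm, the same sum or the
same product near the neutral element only if they are equal.
\end{proposition}

\begin{proof}
By Eq.~(\ref{recover}) the two strings have the same entire function $G_\qq$.
If $n\ge1$, this function omits the value $-1/a_n$, and by Picard's theorem it omits
no other. The empty string gives the identity, which omits no value.
Thus $G_\qq$ determines $a_n$. Compose with $\ell_{a_n}$ on the real line and repeat.
\end{proof}

It is convenient to invert the variable. Write $I=(u_-,u_+)$ and $z_\pm=1/u_\pm$,
with $1/\infty=0$, so that $z_-\le0\le z_+$. The function
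\begin{equation}
 \label{F}
 F(z)=\frac{1}{f(1/z)}=z+O(1)\qquad(z\to\infty)
\end{equation}
is injective on the Riemann sphere $\hat\CC$ minus $[z_-,z_+]$. It omits $0$ and maps
$\HH$ into $\HH$. The function $f(1/z)$ is holomorphic off $[z_-,z_+]$, maps $\HH$ to
the lower half-plane and is asymptotic to $1/z$. By Nevanlinna's representation
\cite{donoghue} it is therefore the Cauchy transform of a probability measure $\mu$
on $[z_-,z_+]$. In other words,
\begin{equation}
 \label{rep}
 f(u)=\int\frac{u}{1-su}\,d\mu(s),
\end{equation}
where $1-su>0$ for $u\in I$ and $s$ in the support of $\mu$.

\begin{lemma}
\label{compact}
Let $f_k$ be generators on $I_k$, and let $I\ni0$ be an open interval each point of
which lies in $I_k$ for all large $k$. Then a subsequence converges locally uniformly
on $\Omega_I$ to a generator $f$ on $I$. Along it, the logarithms, exponentials and
operations converge locally uniformly on the domains of those of $f$.
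If $f_k$ converges pointwise on $I$, no subsequence is needed.
\end{lemma}

\begin{proof}
Let $J\ni0$ be an open interval with compact closure in $I$. For large $k$, the $f_k$
are injective and normalized on the simply connected domain $\Omega_J\ne\CC$.
They are locally bounded there, by Koebe's growth theorem composed with a Riemann map.
Montel's theorem and a diagonal choice give a limit $f$ on $\Omega_I$.
It is injective by Hurwitz's theorem, as $f'(0)=1$.
By Rouch\'e's theorem, $f_k^{-1}\to f^{-1}$ locally uniformly on $f(\Omega_I)$, which
gives the second assertion. The last follows from the identity theorem.
\end{proof}

\section{A Continuum of Parameters}
\label{sec:cont}

In the variable $z$, the factor $\ell_a$ becomes
\begin{equation}
 \label{taylor}
 F_a(w)=\frac{a}{\ln(1+a/w)}
 =w+\frac a2-\frac{a^2}{12w}+\frac{a^3}{24w^2}+O\!\left(\frac{a^4}{w^3}\right),
\end{equation}
uniformly for $|a|\le|w|/2$, with $F_0(w)=w$. The second and third terms suggest the
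two quantities
\begin{equation}
 \label{walk}
 U_j=\frac12\sum_{i\le j}(1-q_i),\qquad \tau_j=\frac1{24}\sum_{i\le j}(1-q_i)^2 .
\end{equation}
The {\em polygon} of $\qq$ is the piecewise linear curve on $[0,1]$ that takes the
value $(\tau_j,U_j)$ at $j/n$.

A {\em path} is a continuous map $s\mapsto(\tau(s),U(s))$ on $[0,1]$, with $\tau$
nondecreasing and $\tau(0)=U(0)=0$. Consider the equation
\begin{equation}
 \label{loewner}
 y(s)=z+U(1)-U(s)-\int_s^1\frac{2\,d\tau(r)}{y(r)} .
\end{equation}
For $h=y+U$ it reads $dh=2\,d\tau/(h-U)$. This is the chordal Loewner equation,
solved backwards from $s=1$. Call $z$ {\em regular} if Eq.~(\ref{loewner}) has a
continuous solution $y_z$ without zeros. The contraction principle shows that all
$z$ of large modulus are regular, with $y_z-z$ uniformly bounded and holomorphic in $z$.
The {\em interval of the path} is the largest open interval $I\ni0$ such that $1/u$
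is regular for all $u\in I\setminus\{0\}$.

\begin{theorem}
\label{continuum}
For every path, $f(u)=1/y_{1/u}(0)$ extends to a generator on the interval $I$ of the
path. There are strings $\qq_k$, of lengths tending to infinity, whose polygons
converge uniformly to the path. For any such strings, $\max_j|q_j-1|\to0$ and
$f_{\qq_k}\to f$ locally uniformly on $\Omega_I$.
\end{theorem}

\begin{proof}
We first construct the strings. Cut $[0,1]$ into $N$ equal pieces. To a piece with
increments $\Delta\tau$ and $\Delta U$ assign $2N$ parameters, alternately
\begin{equation}
 a=\frac{\Delta U}{N}+\sqrt{\frac{12\,\Delta\tau}{N}}
 \qquad\mbox{and}\qquad
 a=\frac{\Delta U}{N}-\sqrt{\frac{12\,\Delta\tau}{N}} .
\end{equation}
This block increases $U_j$ by $\Delta U$ and $\tau_j$ by
$\Delta\tau+(\Delta U)^2/(12N)$. With $\omega=\max|\Delta U|$, the total excess in
$\tau$ is at most $\omega^2/12$. Inside a block, $\tau_j$ is monotone and $U_j$ stays
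within $\omega+\sqrt{3\tau(1)/N}$ of its initial value. As $\omega\to0$ when
$N\to\infty$, the polygons converge uniformly to the path.

Now take any strings with this property, and drop the index $k$. Uniform continuity
of $U$ gives $\epsilon=\max|a_j|=2\max|U_j-U_{j-1}|\to0$. Fix a real regular $z$, and
choose $\delta>0$ such that $y=y_z$ satisfies $|y|\ge2\delta$. Put
\begin{equation}
 w_n=z,\qquad w_{i-1}=F_{a_i}(w_i),\qquad \Delta\tau_i=\tau_i-\tau_{i-1}.
\end{equation}
Suppose that $\epsilon\le\delta/2$ and $|w_i|\ge\delta$ for all $i>j$. Then $w_j$ is
defined and real, and summing Eq.~(\ref{taylor}) gives
\begin{equation}
 \label{disc}
 w_j=z+U_n-U_j-\sum_{i>j}\frac{2\Delta\tau_i}{w_i}+O(\epsilon\tau_n/\delta^2).
\end{equation}
On the other hand, uniformly in $j$,
\begin{equation}
 \label{exact}
 y(j/n)=z+U_n-U_j-\sum_{i>j}\frac{2\Delta\tau_i}{y(i/n)}+o(1).
\end{equation}
Indeed, $1/y$ is uniformly continuous, and $\int_s^1v\,d\tau$ depends continuously on
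the nondecreasing function $\tau$ in the uniform norm, uniformly in $s$. For smooth $v$
this is seen by integrating by parts, and for continuous $v$ by approximation.

Subtracting, we find that $e_j=|w_j-y(j/n)|$ obeys
\begin{equation}
 e_j\le\eta+\delta^{-2}\sum_{i>j}e_i\,\Delta\tau_i ,
\end{equation}
where $\eta\to0$ does not depend on $j$. The discrete Gronwall inequality gives
$e_j\le\eta\,e^{\tau_n/\delta^2}$. For large $k$ this is below $\delta$, so
$|w_j|\ge\delta$. Downward induction from $w_n=y(1)$ thus covers every $j$, and
$w_0\to y(0)$.

Since $1/w_i=T_{a_i}(1/w_{i-1})$, we have $1/z=G_\qq(1/w_0)$. Hence $1/z\in I_\qq$ for
large $k$, and $f_\qq(1/z)=1/w_0\to1/y(0)$. Lemma~\ref{compact} completes the proof.
\end{proof}

For a regular enough path the error can be estimated.

\begin{proposition}
\label{rate}
If $\tau$ and $U$ are Lipschitz, there are $r,C>0$ and, for every large $n$, a string
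of length $n$ with $|f_\qq(u)-f(u)|\le C/n$ on the complex disc $|u|\le r$.
The order $1/n$ cannot be improved for the path $\tau=0$, $U(s)=cs$ with $c\ne0$,
whose generator is $u/(1+cu)$.
\end{proposition}

\begin{proof}
The upper bound is proved in the Appendix. For the lower bound,
Eq.~(\ref{taylor}) and the Cauchy--Schwarz inequality give
\begin{equation}
 f_\qq(u)=u-U_nu^2+(U_n^2+2\tau_n)u^3+\cdots,\qquad \tau_n\ge\frac{U_n^2}{6n}.
\end{equation}
If $f_\qq$ is within $\eta\le1$ of $u/(1+cu)$ on a fixed disc, Cauchy's estimates give
$U_n=c+O(\eta)$ and $\tau_n=O(\eta)$. Hence $\eta$ is at least a positive constant
times $1/n$.
\end{proof}

\section{The Closure of the Multi-parametric Family}
\label{sec:closure}

We now show that generators are precisely what the finite construction can reach.

\begin{theorem}
\label{closure}
Let $X\subset(0,\infty)$ be an open interval containing $1$. Let $\Lambda:X\to\RR$ be
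continuous and strictly increasing, with $\Lambda(1)=0$, and put $I=\Lambda(X)$.
The following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is a pointwise limit on $X$ of logarithms $\ln_{\qq_k}$.
\item[(b)] $\ln\Lambda^{-1}$ is the restriction to $I$ of a generator $f$ on $I$.
\item[(c)] There are strings $\qq_k$ with $\max_j|q_j-1|\to0$ such that $f_{\qq_k}$
converges locally uniformly on $\Omega_I$ to an extension of $\ln\Lambda^{-1}$.
\end{itemize}
\end{theorem}

We use two classical results.

{\em The kernel theorem} \cite[Theorem 1.8]{pommerenke}. Let $D_k$ and $D$ be simply
connected domains in $\hat\CC$ that contain $\infty$, omit $0$ and have more than one
boundary point. Suppose that $D\subset D_k$, and that each boundary point of $D$ is a
limit of boundary points of $D_k$. Then the Riemann maps of $|\zeta|>1$ onto $D_k$,
fixing $\infty$ with positive leading coefficient, converge locally uniformly to that of $D$.

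{\em The slit theorem} (\cite[Sec.~4.1]{lawler}, \cite{gumenyuk}). Let $\gamma$ be a
Jordan arc that starts at $0$ and otherwise lies in $\HH$. It can be parametrized by
$t\in[0,T]$ so that the conformal maps $g_t:\HH\setminus\gamma(0,t]\to\HH$ with
$g_t(x)=x+O(1/x)$ at infinity satisfy
\begin{equation}
 \label{slit}
 \partial_tg_t(x)=\frac{2}{g_t(x)-V(t)},\qquad g_0(x)=x,
\end{equation}
with $V$ continuous and $V(0)=0$. After reflection this holds also for real $x\ne0$,
and then $g_t(x)-V(t)$ has the sign of $x$.

\medskip
\begin{proof}
Assume (a). Each point of $I$ lies strictly between two values of $\Lambda$, so it
belongs to $I_{\qq_k}$ for large $k$. By Lemma~\ref{compact}, a subsequence of
$f_{\qq_k}$ tends to a generator $f$ on $I$. Passing to the limit in
$f_{\qq_k}(\ln_{\qq_k}x)=\ln x$ gives $f(\Lambda(x))=\ln x$, which is (b).
The same lemma shows that (c) implies (a).

Assume (b). If $I=\RR$, then $f$ is the identity and we take $q=1$. Otherwise
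$z_-<z_+$. We approximate $f$ by generators of paths, in two steps.

{\em Step 1: approximation by slits.} Put $m=(z_-+z_+)/2$, $\rho=(z_+-z_-)/4$ and
\begin{equation}
 \phi(\zeta)=F\left(m+\rho(\zeta+1/\zeta)\right),\qquad|\zeta|>1,
\end{equation}
with $F$ as in Eq.~(\ref{F}). The map $\phi$ is injective, commutes with conjugation,
omits $0$ and has leading term $\rho\zeta$. For $r>1$, the image $\Gamma_r$ of the circle
$|\zeta|=r$ is a Jordan curve. It meets $\RR$ only at $\phi(-r)<0<\phi(r)$, and the part
of its interior that lies in $\HH$ is a Jordan domain.

For small $\theta>0$, let $\gamma$ run from $0$ to $\phi(re^{i\theta})$ inside this domain,
and then follow the upper half of $\Gamma_r$ up to $\phi(re^{i(\pi-\theta)})$.
Let $\bar\gamma$ be its mirror image in the real axis.
The domain $\hat\CC\setminus(\gamma\cup\bar\gamma)$ contains the exterior of $\Gamma_r$,
and as $\theta\to0$ its boundary approaches every point of $\Gamma_r$.
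By the kernel theorem its Riemann map tends to $\phi(r\zeta)$, whose leading coefficient
is $r\rho$. Now let $r\to1$. We obtain arcs $\gamma_k$ whose Riemann maps $\phi_k$ tend
to $\phi$ locally uniformly, with leading coefficients $\rho_k>\rho$ and $\rho_k\to\rho$.

Define $F_k$ outside the segment $S_k=[m-2\rho_k,m+2\rho_k]$ by
\begin{equation}
 F_k\left(m+\rho_k(\zeta+1/\zeta)\right)=\phi_k(\zeta).
\end{equation}
The segment $S_k$ contains $0$ in its interior and tends to $[z_-,z_+]$.
Moreover $F_k(z)\to F(z)$ for every real $z\notin[z_-,z_+]$.
Thus $f_k(u)=1/F_k(1/u)$ is a generator on $I_k=\{0\}\cup\{u:1/u\in\RR\setminus S_k\}$.
By Lemma~\ref{compact}, $f_k\to f$ locally uniformly on $\Omega_I$.

{\em Step 2: each $f_k$ is the generator of a path.} The map $F_k$ sends $\HH$ onto
$\HH\setminus\gamma_k$, and $F_k(z)=z+c+O(1/z)$ with $c$ real. Hence
$F_k(z)=g_T^{-1}(z+c)$, where $g_t$ is given by the slit theorem for $\gamma_k$.
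Consider the path that first follows $(t,V(t))$ for $0\le t\le T$, and then moves
linearly from $(T,V(T))$ to $(T,c)$.

Let $z\in\RR\setminus S_k$ and $x=F_k(z)$. Then $x$ is nonzero and has the sign of $z$.
Put $y=g_t(x)-V(t)$ on the first part of the path, and $y=z+c-U$ on the second.
By Eq.~(\ref{slit}), this continuous function solves Eq.~(\ref{loewner}).
It has the sign of $z$ on the first part. On the second it moves linearly from
$g_T(x)-V(T)$ to $z$, so it keeps that sign. Hence $z$ is regular and $y_z(0)=F_k(z)$.

By Theorem~\ref{continuum}, each $f_k$ is a locally uniform limit on $\Omega_{I_k}$ of
functions $f_\qq$ with $\max_j|q_j-1|\to0$. A diagonal choice gives (c).
\end{proof}

The same class appears if one looks only at the operations, with no assumption on
the regularity of the limit.

\begin{corollary}
\label{corops}
A binary operation is, on some neighbourhood of $0$, a pointwise limit of sums
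$\oplus_{\qq_k}$ defined there if and only if it equals $\oplus_f$ near $0$ for a
generator $f$. The same holds for products near $1$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{closure}(c) and Lemma~\ref{compact}.
For necessity it is enough, by Lemma~\ref{compact}, to find one interval
$(-\delta,\delta)$ contained in all the $I_{\qq_k}$. For sums this is part of being
defined near $0$. For products, suppose that $x\otimes_\qq x$ is defined at
$x=e^{\pm\delta}$, and put $u=G_\qq(\pm\delta)$. Then $2u\in I_\qq$, so $1-su>1/2$ in
Eq.~(\ref{rep}). Hence $\delta=|f_\qq(u)|\le2|u|$, and $I_\qq\supset(-\delta,\delta)$.
\end{proof}

\section{Non-distributivity}
\label{sec:dist}

One might hope to restore the distributive law by using different parameters in the
sum and in the product, or by passing to a limit. Neither is possible, even locally.

\begin{theorem}
\label{nondist}
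Let $f_1$ and $f_2$ be generators. Suppose that
\begin{equation}
 \label{dist}
 c\otimes_{f_1}(x\oplus_{f_2}y)=(c\otimes_{f_1}x)\oplus_{f_2}(c\otimes_{f_1}y)
\end{equation}
on a nonempty open set of triples $(c,x,y)$ where all terms are defined.
Then $f_1$ and $f_2$ are both the identity.
\end{theorem}

\begin{proof}
We begin with the usual reduction to Cauchy's equation \cite{aczel}. The function
$\psi=\ln_{f_1}\circ f_2^{-1}$ is analytic, with $\psi'>0$, on an interval of positive
numbers. Put $t=\ln_{f_1}c$ and $P_t(\sigma)=\psi^{-1}(t+\psi(\sigma))$.
The domain of $P_t$ is an interval. With $\sigma=f_2(x)$ and $\sigma'=f_2(y)$,
Eq.~(\ref{dist}) reads
\begin{equation}
 P_t(\sigma+\sigma')=P_t(\sigma)+P_t(\sigma').
\end{equation}
The mixed derivative shows that the analytic function $P_t$ is affine, and the equation
makes its constant term zero. So $P_t(\sigma)=\lambda(t)\sigma$, that is,
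$\psi(\lambda(t)\sigma)=t+\psi(\sigma)$. Differentiating in $t$ and in $\sigma$ gives
$\sigma\psi'(\sigma)=\lambda(t)/\lambda'(t)$. Therefore $\psi(\sigma)=k\ln\sigma+b$ with
constants $k>0$ and $b\in\RR$, and
\begin{equation}
 \label{conj}
 f_1\left(k\ln f_2(x)+b\right)=\ln x
\end{equation}
on an interval of positive $x$. Since $k\ln f_2+b$ maps $\HH$ into $\HH$,
Eq.~(\ref{conj}) continues analytically to all $x\in\HH$.

The function $\chi(\zeta)=\ln(f_2^{-1}(\zeta)/\zeta)$ is holomorphic near $0$ and vanishes
there. Choose $R$ large, and let $\mathrm{Re}\,w<-R$ and $0<\mathrm{Im}\,w<k\pi$.
Taking $x=f_2^{-1}(e^{(w-b)/k})$ in Eq.~(\ref{conj}) yields
\begin{equation}
 f_1(w)=\frac{w-b}{k}+\chi\left(e^{(w-b)/k}\right).
\end{equation}
By the identity theorem this holds on the whole quadrant $\mathrm{Re}\,w<-R$,
$\mathrm{Im}\,w>0$. Put $w=re^{3\pi i/4}$, and let $\mu$ represent $f_1$ as in
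Eq.~(\ref{rep}). Then, as $r\to\infty$,
\begin{equation}
 \label{decay}
 \int\frac{d\mu(s)}{|1-sw|^2}=\frac{\mathrm{Im}\,f_1(w)}{\mathrm{Im}\,w}
 =\frac1k+O\!\left(e^{-r/(k\sqrt2)}\right).
\end{equation}
On this ray $|1-sw|^2\ge1/2$, so dominated convergence gives $\mu(\{0\})=1/k$.
If $\mu$ is supported in $[-M,M]$, the rest of the integral is at least
$\mu(\RR\setminus\{0\})/(1+Mr)^2$. By Eq.~(\ref{decay}) it decays exponentially, so
$\mu(\RR\setminus\{0\})=0$. Hence $k=1$ and $f_1$ is the identity.
Eq.~(\ref{conj}) now gives $f_2(x)=e^{-b}x$, and $f_2'(0)=1$ gives $b=0$.
\end{proof}

Taking one generator to be the identity and the other to be $f_{q,q'}$, with
$(q,q')\ne(1,1)$, recovers the two failures of distributivity stated in
Ref.~\cite{cardoso}. The theorem extends them to any number of parameters, to
independent strings in the two operations, and to all their limits.

\section{Random Parameters}
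\label{sec:random}

The chordal Schramm--Loewner evolution SLE$_\kappa$ is the solution $g_t$ of
Eq.~(\ref{slit}) with $V(t)=\sqrt\kappa\,W_t$, where $W$ is a standard Brownian motion
\cite{schramm,lawler}. In the slit model of Ref.~\cite{bauer03}, $\kappa$ can be
chosen freely. Here the same parameter $q_j$ drives both $U_j$ and $\tau_j$, and this
fixes $\kappa$.

\begin{theorem}
Let $\xi_1,\xi_2,\dots$ be independent and identically distributed, with mean $0$ and
variance $1$. Fix $T>0$, and let $\qq_n$ have the entries
\begin{equation}
 q_j=1-\sqrt{24T/n}\;\xi_j,\qquad 1\le j\le n.
\end{equation}
Then $f_{\qq_n}$ converges in law, locally uniformly on $\HH$, to the random generator
\begin{equation}
 \label{sle}
 f(u)=\frac{1}{g_T^{-1}\left(1/u+\sqrt6\,W_T\right)},
\end{equation}
where $g_t$ is SLE$_6$ and $g_T^{-1}$ is extended by reflection.
Under a suitable coupling, the logarithms, exponentials and operations of $\qq_n$
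converge almost surely to those of $f$, taken on the interval of its path.
\end{theorem}

\begin{proof}
By Eq.~(\ref{walk}),
\begin{equation}
 \tau_j=\frac Tn\sum_{i\le j}\xi_i^2,\qquad U_j=\sqrt{\frac{6T}{n}}\sum_{i\le j}\xi_i .
\end{equation}
The law of large numbers and Donsker's theorem show that the polygons converge in law,
in the uniform norm, to the path $(Ts,\sqrt6\,W_{Ts})$. By Skorokhod's representation
theorem \cite{billingsley} we may assume that they converge almost surely.
Theorem~\ref{continuum} and Lemma~\ref{compact} then apply.
For large $|z|$, Eq.~(\ref{loewner}) says that $y_z(s)+U(s)=g_{Ts}(y_z(0))$.
Setting $s=1$ gives Eq.~(\ref{sle}) near $u=0$, and hence on $\HH$.
\end{proof}

The value $6$ is the ratio $(1/2)^2/(1/24)$ of the coefficients in Eq.~(\ref{walk}).
It depends neither on $T$ nor on the law of the $\xi_j$.

\section{Conclusions and Perspectives}
\label{sec:concl}

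The construction of Ref.~\cite{cardoso} never repeats itself as parameters different
from $1$ are added, but it does not reach every deformation. Its limits are exactly the algebras of
generators, all of which can be reached with parameters arbitrarily close to $1$.
None of them is distributive, apart from ordinary arithmetic.

Two questions are left open. Proposition~\ref{rate} covers only Lipschitz paths, and we
do not know the best rate for an arbitrary generator. Also, we have not imposed
concavity of the entropy $\sum_ip_i\ln_f(1/p_i)$, and it would be useful to describe
the paths that preserve it.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We apply the criterion to known deformations, and then complete the proof of
Proposition~\ref{rate}.

\begin{description}

\item[Differences of powers] \cite{roditi,kls}.
For real $\alpha\ne\beta$, the logarithm
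\begin{equation}
 \Lambda(x)=\frac{x^\alpha-x^\beta}{\alpha-\beta}
\end{equation}
is a limit of multi-parametric logarithms near $x=1$ if and only if $\alpha\beta\ge0$.
In particular, the Kaniadakis logarithm ($\alpha=-\beta$) is not such a limit.

Put $G(t)=\Lambda(e^t)$. If $\alpha\beta<0$, then $G$ is a nonlinear analytic
diffeomorphism of $\RR$. A generator equal to $G^{-1}$ near $0$ would continue along
the whole real line to a generator on $\RR$. It would then be the identity, a contradiction.

If $\alpha\beta=0$, then $\Lambda$ is a $q$-logarithm. If $\alpha\beta>0$, the symmetry
$f(u)\mapsto-f(-u)$ lets us assume $\alpha>\beta>0$. Put $d=\alpha-\beta$ and $p=\alpha/d>1$.
Let $B_p$ be the Fuss--Catalan series, defined by $B_p(z)=1+zB_p(z)^p$.
For $p\ge1$ its coefficients are the moments of a probability measure $\nu$ on a
compact subinterval of $[0,\infty)$ \cite{liupego}. So $B_p(z)=\int(1-sz)^{-1}d\nu(s)$
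maps $\HH$ into $\HH$, and
\begin{equation}
 f(u)=-\frac1d\ln B_p(-du)
\end{equation}
is holomorphic on $\Omega_I$ for a small interval $I$. The equation for $B_p$ gives
$G(f(u))=u$ near $0$, hence on $\Omega_I$. Thus $f$ is injective, and is a generator.

\item[Rational sums] \cite{ctt}.
The operation
\begin{equation}
 x*y=\frac{x+y+\alpha xy}{1+\beta xy}
\end{equation}
is a limit of multi-parametric sums near $0$ if and only if $\alpha^2+4\beta\ge0$.
By Corollary~\ref{corops} and Eq.~(\ref{recover}), we need a generator with
$(1+\alpha u-\beta u^2)f'(u)=1$. There is none if the polynomial has a non-real zero.
Otherwise write the polynomial as $(1+c_1u)(1+c_2u)$ with $c_1,c_2$ real. Then
\begin{equation}
 f(u)=\ell_{c_1-c_2}\!\left(\frac{u}{1+c_2u}\right)
\end{equation}
is a generator, and substitution shows that $f(x*y)=f(x)+f(y)$.
The case $\alpha=0$, $\beta=1$ is the relativistic addition of velocities. It is a limit,
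but no finite string gives it, because $G=\tanh$ is not entire.

\item[Upper bound in Proposition~\ref{rate}.]
Padding with $q=1$, we may assume $n=4N$. Cut $[0,1]$ into $N$ equal pieces, so that
$\Delta\tau$ and $\Delta U$ are $O(1/N)$. To each piece assign the four parameters
\begin{equation}
 \frac{\Delta U}{2}\,(1,1,1,1)+(b,-b,-b,b),\qquad b=\sqrt{6\,\Delta\tau}.
\end{equation}
They are $O(N^{-1/2})$. By Eq.~(\ref{taylor}), uniformly for $|w|\ge1$,
\begin{equation}
 \begin{array}{l}
 \displaystyle F_{a_1}\circ\dots\circ F_{a_4}(w)
 =w+\frac12\sum_ia_i-\frac1{12w}\sum_ia_i^2\\ \noalign{\smallskip}
 \displaystyle\qquad
 +\frac1{24w^2}\Big(\sum_ia_i^3+\sum_{i<j}a_i^2a_j\Big)+O(N^{-2}).
 \end{array}
\end{equation}
The cubic form vanishes at $(b,-b,-b,b)$, so it is $O(N^{-2})$ at our parameters.
The block therefore acts as
\begin{equation}
 \label{step}
 w\mapsto w+\Delta U-\frac{2\Delta\tau}{w}+O(N^{-2}).
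\end{equation}
Choose $R$ so that $|y_z|\ge2$ for all complex $z$ with $|z|\ge R$. These solutions are
uniformly Lipschitz in $s$, so they too obey Eq.~(\ref{step}) across each piece.
The main part of Eq.~(\ref{step}) multiplies the distance between two points of
$|w|\ge1$ by at most $1+2\Delta\tau$. By induction over the pieces, for large $N$ the
iterates stay in $|w|\ge1$ and end within $O(e^{2\tau(1)}/N)$ of $y_z(0)$.
By the identity theorem $y_z(0)=1/f(1/z)$ for $|z|\ge R$, once $R$ is large enough.
Taking reciprocals gives the bound with $r=1/R$.

\end{description}

\end{document}
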